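# Deterministic and Work-Optimal Batch-Parallel Dynamic Trees in Logarithmic Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Batch-dynamic trees maintain a forest on $n$ vertices under batches of edge insertions and deletions. De Man and Dhulipala recently designed link-cut trees that process $k$ updates in $O(k\log(1+n/k))$ expected work and $O(\log n)$ depth with high probability in the binary-forking model. The known deterministic structures with this work require bounded degree and have larger depth, even on a PRAM.

We introduce *region trees*, which achieve $O(k\log(1+n/k))$ work and $O(\log n)$ depth **deterministically and in the worst case**. They allow arbitrary degrees, use linear space, and answer both path and subtree queries in $O(\log n)$ worst-case time. We also prove that the work bound is optimal for every batch size, even for randomized and amortized structures that answer only connectivity queries. One of our tools is a deterministic list ranking algorithm with linear work and logarithmic depth in the binary-forking model.

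## 1 Introduction

The dynamic trees problem of Sleator and Tarjan [15] asks for a representation of a forest that supports linking, cutting, and queries about components, paths and subtrees. Its batch-dynamic version applies many operations at once, and underlies parallel algorithms for dynamic connectivity [1] and minimum spanning forests [4].

Several structures process $k$ updates in $O(k\log(1+n/k))$ work. Two reach $O(\log n)$ depth when threads must be forked two at a time: Euler tour trees [17], which answer subtree queries, and the link-cut trees of De Man and Dhulipala [7], which answer path queries. Both are randomized. Structures based on tree contraction [2, 3, 8, 13] answer both kinds of query, at greater depth. The deterministic one, due to Anderson and Blelloch [3], needs bounded degree. Its depth is $O(\log n\log^{(c)}k)$, for any constant $c$, when any number of threads can start in one step. A direct simulation with binary forks costs a further logarithmic factor.

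**Question 1.** *Can $O(k\log(1+n/k))$ work and $O(\log n)$ depth be achieved in the worst case, without randomness, for arbitrary forests and both kinds of query?*

There are two obstacles. First, deterministic contraction breaks symmetry and synchronizes in each of $\Theta(\log n)$ rounds, while the depth bound allows only constant time per round. Second, building and querying a path with batches of linear size solves list ranking. For that problem, Blelloch, Fineman, Gu and Sun [5] obtain $O(\log n)$ depth either with randomness or with $O(n\log n)$ work.

The work bound itself is known to be tight at $k=1$ [14] and is trivially tight at $k=\Theta(n)$. Acar et al. [1] ask for lower bounds in the batch setting.

**Question 2.** *Is $\Omega(k\log(1+n/k))$ work necessary for every $k$?*

We answer both questions positively. A region tree gives each vertex a level, so that the vertices of level at least $\ell$ cut the forest into parts of size $O(B^\ell)$, for a constant $B$. An update repairs **all levels at once**. It marks a zone around the changes at each scale, computes subtree sizes in the new forest a single time, and reads the new levels off the binary expansions of those sizes. The zones end at places where old and new levels fit together with no loss in the invariant.

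| Structure | Queries | Degree | Guarantee | Update depth |
|---|---|---|---|---|
| Euler tour trees [17, 7] | subtree | any | randomized | $O(\log n)$ |
| Link-cut trees [7] | path | any | randomized | $O(\log n)$ |
| UFO trees [8] | both | any | randomized | polylogarithmic |
| Rake-compress trees [13] | both | any | randomized | $O(\log^2 n)$, PRAM |
| Rake-compress trees [3] | both | bounded | worst case | $O(\log n\log^{(c)}k)$, PRAM |
| **Region trees** | **both** | **any** | **worst case** | $O(\log n)$ |

Our contributions are the following.

- **Deterministic batch-parallel trees (Theorem 5.1).** Batch links and cuts take $O(k\log(1+n/k))$ work and $O(\log n)$ depth for every input and every schedule. Queries take $O(\log n)$ worst-case time.
- **A matching lower bound (Theorem 6.1).** For every $k$, no structure can handle batch updates and batch connectivity queries with asymptotically less work.
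- **Deterministic list ranking (Lemma 2.2).** Lists can be ranked, and forests rooted, in linear work and logarithmic depth with binary forking.

## 2 Preliminaries and Related Work

**Model.** As in [7], we use binary fork-join parallelism with atomic instructions. Words have $\Theta(\log n)$ bits. Allocating memory [5] and finding the highest set bit of a word [11] take constant time. We use test-and-set, and in one step of Section 5 we use atomic exchange. Both are available in the model of [7]. We do not need compare-and-swap. All upper bounds hold for every interleaving of the threads.

**Parallel Primitives.** Parallel loops, prefix sums and filters on $m$ items take $O(m)$ work and $O(\log m)$ depth deterministically. We need two more primitives, proved in Appendix A. A *channel* carries one message of $O(1)$ words from one sender to one receiver. Only the receiver waits.

**Lemma 2.1.** *Suppose that $m$ sequential processes communicate through channels and all terminate. If they take $W$ steps in total and every chain of dependent steps has length at most $D$, they can be run in $O(m+W)$ work and $O(D+\log m)$ depth.*

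**Lemma 2.2.** *Consider a forest with $m$ vertices and maximum degree three, given by adjacency lists, with integer weights and at least one root candidate in each tree. In $O(m)$ work and $O(\log m)$ depth, we can deterministically root each tree at a candidate and compute each vertex's root, parent, subtree sum and root-path sum.*

### 2.1 Dynamic Trees and Tree Decompositions

The forest starts with no edges. A batch link inserts edges that close no cycle, and a batch cut deletes existing edges, given by their endpoints. Vertices and edges have weights from a commutative semigroup with constant-time operation. A *path query* sums the weights on a path. A *subtree query* sums the weights on one side of an edge.

Our construction borrows several ideas. Clusters with two boundary edges, size-based partitions and the reduction to degree three go back to Frederickson [9, 10]. Our rule for new levels is a weighted form of the critical vertices that Gazit, Miller and Teng [12] use for static tree contraction. Marking root paths with an atomic flag appears in [17, 7], and our skeletons resemble the compressed path trees of [4]. Lemma 2.1 abstracts the test-and-set handoff of [5]. The new ingredients are the invariant of Section 3 and its simultaneous repair in Section 4.

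## 3 Region Trees

In Sections 3 and 4, $F$ is a forest of maximum degree three on $N$ vertices. Each tree has a root, chosen by the data structure. Only the root is stored, so changing it does not require reversing any pointers.

The *size* of a vertex is its number of descendants, including itself. A *boundary edge* of a connected set has exactly one endpoint in the set, and the other endpoint is a *neighbor* of the set. The edge is *upper* if that neighbor is the parent, and *lower* otherwise.

**Levels.** Fix a large constant power of two $B$, chosen in Appendix B.2, and let $z_\ell=B^\ell$. Every vertex has a level $\lambda(v)\ge0$, and $S_\ell=\{v:\lambda(v)\ge\ell\}$. For $\ell\ge1$ we use the following terms, omitting $\ell$ when it is clear.

- A vertex is *$\ell$-heavy* if its size is at least $z_\ell$. It is an *$\ell$-fork* if it has at least two heavy children.
- An *$\ell$-region* is a component of $F-S_\ell$. It is *wide* if it has at least $z_\ell$ vertices, and *narrow* otherwise.
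- Two vertices of $S_\ell$ are *linked* if they are adjacent or are neighbors of the same narrow region.
- An *$\ell$-run* is a sequence of distinct non-forks of $S_\ell$ in which consecutive vertices are linked.

**Invariant 1.** *For every $\ell\ge1$:*

- **(I1)** *$S_\ell$ contains every $\ell$-fork, and contains only $\ell$-heavy vertices.*
- **(I2)** *Every $\ell$-region has at most $11z_\ell$ vertices.*
- **(I3)** *Every $\ell$-run has at most three vertices.*

An edgeless forest with all levels zero satisfies the invariant. The next two lemmas are proved in Appendix B.1.

**Lemma 3.1.** *(a) Under (I1), every region has at most one upper and one lower boundary edge. (b) Under (I1) and (I3), a connected set $Y$ with $b$ boundary edges satisfies*
$$|Y\cap S_\ell|\le 3+13\,(b+|Y|/z_\ell).$$

**The Data Structure.** The *nodes* of the region tree are the sets that are $\ell$-regions for some $\ell\ge1$. The *rank* $\rho(R)$ of a node is its largest level, so $R$ is a $(\rho(R)+1)$-region. Its *pivots* are its vertices of level $\rho(R)$. Its *children* are the components that remain after deleting the pivots. Each vertex is a pivot of exactly one node and points to that node. Each tree of $F$ is a *top node*, which stores the tree's root.

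A node stores its parent, rank, number of vertices and boundary edges, and the way its pivots and children are joined. It may also store *augmented values* that are computable in constant time from its pivots and children.

**Lemma 3.2.** *Every node has $O(1)$ pivots and children. The region tree has height $O(\log N)$ and uses $O(N)$ space. Any $k=O(N)$ vertices lie in $O(k\log(1+N/k))$ nodes in total.*

**Skeletons.** Suppose that we *open* a family of nodes that is closed under taking parents. A *piece* is an unopened child of an opened node. The *skeleton* is obtained from the trees with an opened top node by contracting each piece. It consists of pieces and opened pivots. The neighbors of a piece are pivots of its ancestors, so they are opened. Opening one more piece changes the skeleton in $O(1)$ time.

To *expose* $k$ vertices, we open all nodes that contain them. One thread climbs from each vertex, marks nodes with test-and-set, and stops at the first node already marked. A prefix sum gathers the marked nodes, and each piece registers itself with its neighbors. By Lemma 3.2, this builds the skeleton in $O(k\log(1+N/k))$ work and $O(\log N)$ depth.

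## 4 Batch-Parallel Region Tree Updates

**Theorem 4.1.** *Let $F'$ be another forest of maximum degree three on the same vertices. Let $X_0$ be a set of $k$ vertices containing the endpoints of all edges in which $F$ and $F'$ differ. Given the new adjacency lists of $X_0$, a region tree for $F$ can be turned into one for $F'$ in $O(k\log(1+N/k))$ work and $O(\log N)$ depth. Every node that meets $X_0$ is recomputed. The algorithm is deterministic and its only atomic instruction is test-and-set.*

We first define the new levels and then compute them. Appendix B contains the proofs.

### 4.1 Zones

Trees of $F$ that miss $X_0$ do not change, and we ignore them. Add the roots of the remaining trees to $X_0$, and let $X$ be the closure of this set under lowest common ancestors in $F$. Then $|X|\le4k$. Every tree of $F'$ on the remaining vertices meets $X$, and we root it at a vertex of $X$.

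A *segment* is a component of $F-X$. By the choice of $X$, a segment has one or two boundary edges. Its internal and boundary edges are the same in $F'$. The endpoints of the boundary edges inside the segment are its *gates*.

For $v$ in a segment $Q$, let $\operatorname{hop}_\ell(v)$ be the least number of vertices of $S_\ell$ on a path from a gate of $Q$ to $v$, counting the endpoints. Set $\operatorname{hop}_\ell=0$ on $X$. Call $v$ *far* if $\operatorname{hop}_\ell(v)>68$. At level $\ell$ we make four further definitions, all in the old forest.

- A *pocket* is a connected subset of a segment $Q$ that contains a gate, has at most $z_\ell$ vertices, and has at most two edges to the rest of $Q$.
- A vertex $v\in Q$ is *firm* if $Q-v$ has three components, each with at least $z_\ell$ vertices. Such a vertex is a fork in both $F$ and $F'$.
- A *barrier* is a wide region that misses $X$ and has only far neighbors.
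- A *wall* is a firm vertex or a neighbor of a barrier.

The *zone* $Z_\ell$ is the set of vertices reachable from $X$ along paths that contain no wall. In particular $X\subseteq Z_\ell$. Stopping at walls is what protects (I3): a run cannot continue through a fork or a wide region.

**Lemma 4.2.** *For every $\ell\ge1$:*

- **(Z1)** *A vertex outside $Z_\ell$ with a neighbor in $Z_\ell$ is a wall and lies in $S_\ell$. Hence an $\ell$-region either lies inside $Z_\ell$ or has no vertex and no neighbor in $Z_\ell$.*
- **(Z2)** *$Z_\ell$ contains every pocket.*
- **(Z3)** *A vertex outside $Z_\ell$ is heavy in $F'$ exactly when it is heavy in $F$. The same holds for being a fork.*
- **(Z4)** *A path inside a segment that starts at a gate and contains no wall has at most $210$ vertices of $S_\ell$.*
- **(Z5)** *$Z_\ell\subseteq Z_{\ell+1}$.*

A segment with at most $z_\ell$ vertices is itself a pocket, so every vertex is in some zone. Define
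$$d(v)=\min\{\ell\ge1:v\in Z_\ell\},\qquad U=\{v:d(v)\le\lambda(v)+1\}.$$
Note that $X\subseteq U$. Only vertices of $U$ will change level.

**Lemma 4.3.** *$U$ is the set of pivots of a family of nodes closed under taking parents. A piece $P$ of this family has no vertex or neighbor in $Z_{\rho(P)+1}$. If $P$ has a vertex or neighbor in $Z_\ell$, then $|P|\le z_\ell$.*

### 4.2 New Levels

Let $\sigma(v)$ be the size of $v$ in $F'$. Let $\tau(v)$ be the largest $\sigma(w)$ over proper descendants $w\in U$ of $v$ in $F'$, or $0$ if there are none. A vertex $u\in U$ is *$\ell$-critical* if the interval $(\tau(u),\sigma(u)]$ contains a multiple of $8z_\ell$.

Let $M_\ell$ consist of the vertices of $U$ that are $\ell$-critical or are $\ell$-forks of $F'$. Then $M_{\ell+1}\subseteq M_\ell$. Keep $\lambda'=\lambda$ outside $U$, and for $u\in U$ set
$$\lambda'(u)=\max\big(\{d(u)-1\}\cup\{\ell\ge1:u\in M_\ell\}\big).\tag{1}$$

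**Lemma 4.4.** *The levels $\lambda'$ satisfy Invariant 1 in $F'$. Every piece is a node of the new region tree, with the same descendants as before.*

### 4.3 The Update Algorithm

**Algorithm 1:** Update$(X_0,F')$

1. Expose $X_0$ and the roots of its trees. Compute $X$ on the skeleton.
2. For each segment $Q$ in parallel, compute $U\cap Q$ and the values of $d$ on it, using a single thread.
3. Build the skeleton for $U$, apply the edge changes, and root it at vertices of $X$.
4. Compute $\sigma$, $\tau$ and $\lambda'$ on $U$.
5. Rebuild the nodes whose pivots lie in $U$, bottom-up.

Step 2 takes $O(1+\log|Q|)$ time per segment. Step 5 uses Lemma 2.1, so the levels need no synchronization between them. The whole update has only a constant number of global phases.

## 5 Batch-Parallel Links, Cuts, and Queries

**Theorem 5.1.** *A forest on $n$ vertices of arbitrary degrees can be maintained in $O(n)$ space, without randomness, with the following worst-case bounds.*

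- *A batch of $k\le n$ links, cuts or weight changes takes $O(k\log(1+n/k))$ work and $O(\log n)$ depth.*
- *A batch of $k\le n$ connectivity or subtree queries has the same bounds.*
- *A single connectivity, path or subtree query takes $O(\log n)$ time and writes no shared memory.*

We reduce to Theorem 4.1 without using hashing or semisorting.

**Representation.** Each input vertex becomes a path in $F$, called its *list*. The list starts with a *home* and has one *port* for each incident edge. The two ports of an input edge are joined by a *real* edge, which carries its weight and a positive integer identifier. Vertex weights are stored at homes. Unused ports are isolated vertices, kept on an array-based stack. Thus $N=3n$ suffices.

Each node stores its total weight. A node with two boundary edges also describes the path between their inner endpoints. It stores:

- the sums of the weights and of the identifiers of the real edges on this path;
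- the input vertices whose lists contain the two ends of the path;
- the total weight of the input vertices whose lists the path both enters and leaves by real edges.

These values combine in constant time. A list of the last kind meets no boundary edge, so it lies wholly inside the node. Hence a vertex weight influences only nodes that contain its home.

**Finding Edges.** Given $k$ pairs of adjacent input vertices, expose their homes. Use Lemma 2.2 on the skeleton to compute the sum of the identifiers from each of these homes to the root. The input paths from adjacent vertices $u$ and $v$ to the root differ in exactly the edge $uv$. So the absolute difference of their two sums is the identifier of $uv$, which locates its ports.

**Batch Link.** Take $2k$ ports from the stack. Each new port atomically exchanges its name with the pointer to the first port of its list, and takes the returned value as its successor. After a join, predecessors are filled in. This prepends all new ports in $O(k)$ work. We write the changes to a second copy of the adjacency fields, so that $F$ remains readable. They involve $O(k)$ vertices, and we apply Theorem 4.1.

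This is our only use of atomic exchange. It is unnecessary if degrees are bounded or the batch arrives grouped by endpoint.

**Batch Cut.** Find the ports of the deleted edges. Within the lists they form disjoint paths. Lemma 2.2 tells the last port of each path which port is first, so it can reconnect the surviving neighbors. Apply Theorem 4.1 and return the ports to the stack. Weight changes are handled by putting the relevant homes or ports in $X_0$.

**Queries.** For a single query, open the nodes containing the two homes in private memory. The skeleton has size $O(\log n)$, and one traversal answers a connectivity or path query. For a subtree query, this traversal finds the real edge. We then open the nodes containing its ports and sum over one side.

For batch connectivity, expose the homes and compare their roots using Lemma 2.2. For batch subtree queries, find and expose the ports. One top-down pass gives each opened node the total weight beyond each of its boundary edges, in constant time per node. Each answer is then a sum of $O(1)$ known values. This completes the proof of Theorem 5.1.

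## 6 A Lower Bound for Batch-Dynamic Trees

**Theorem 6.1.** *Let $1\le k\le n$. Consider any deterministic or Las Vegas data structure with $O(\log n)$-bit words that supports batch links, cuts and connectivity queries. On some sequence of batches of size $k$, its expected work, averaged over the batches, is $\Omega(k\log(1+n/k))$. This holds even if the forest is always a union of paths.*

The proof, in Appendix C, adapts the information-transfer and separator argument of Pătraşcu and Demaine [14]. The change is to use a grid of permutations whose height grows with the batch size.

Binary forking also needs $\Omega(\log k)$ depth to read a batch. Thus the depth in Theorem 5.1 is optimal whenever $k\ge n^{\Omega(1)}$.

## 7 Conclusion

Region trees attain the optimal work for batch-dynamic trees in logarithmic depth, with no randomness, amortization or degree restriction. We do not know whether smaller depth is possible at optimal work when $k=n^{o(1)}$. As in [7], $k$ general path queries are answered independently, in $O(k\log n)$ work. Finally, our constant $B$ is very large and we have not implemented the structure, so we make no claim about practical speed.

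## References

[1] U. A. Acar, D. Anderson, G. E. Blelloch, L. Dhulipala. Parallel batch-dynamic graph connectivity. SPAA 2019.

[2] U. A. Acar, D. Anderson, G. E. Blelloch, L. Dhulipala, S. Westrick. Parallel batch-dynamic trees via change propagation. ESA 2020.

[3] D. Anderson, G. E. Blelloch. Deterministic and work-efficient parallel batch-dynamic trees in low span. arXiv:2306.08786.

[4] D. Anderson, G. E. Blelloch, K. Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding-window model. SPAA 2020.

[5] G. E. Blelloch, J. T. Fineman, Y. Gu, Y. Sun. Optimal (randomized) parallel algorithms in the binary-forking model. arXiv:1903.04650.

[6] R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. Information and Control, 1986.

[7] Q. De Man, L. Dhulipala. Fast and theoretically-efficient batch-parallel link-cut trees, Euler tour trees, and treaps. SPAA 2026. arXiv:2609.14746.

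[8] Q. De Man, A. Sharma, K. N. Gowda, L. Dhulipala. UFO trees: practical and provably-efficient parallel batch-dynamic trees. PPoPP 2026. arXiv:2601.10706.

[9] G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. SIAM J. Comput., 1985.

[10] G. N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. SIAM J. Comput., 1997.

[11] M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. J. Comput. Syst. Sci., 1993.

[12] H. Gazit, G. L. Miller, S.-H. Teng. Optimal tree contraction in the EREW model. In *Concurrent Computations*, 1988.

[13] H. Ikram, A. Brady, D. Anderson, G. E. Blelloch. Parallel batch queries on dynamic trees: algorithms and experiments. arXiv:2506.16477.

[14] M. Pătraşcu, E. D. Demaine. Logarithmic lower bounds in the cell-probe model. SIAM J. Comput., 2006.

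[15] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. J. Comput. Syst. Sci., 1983.

[16] R. E. Tarjan, U. Vishkin. An efficient parallel biconnectivity algorithm. SIAM J. Comput., 1985.

[17] T. Tseng, L. Dhulipala, G. E. Blelloch. Batch-parallel Euler tour trees. ALENEX 2019.

[18] J. C. Wyllie. The complexity of parallel computations. PhD thesis, Cornell University, 1979.

## A Parallel Primitive Proofs

**Proof of Lemma 2.1.** Start the processes with a parallel loop, and give each channel a flag. The sender writes its message and then applies test-and-set to the flag. The receiver saves its registers in the channel and then does the same. If the receiver comes first, its thread ends, and the sender later forks a thread that resumes it. Otherwise the receiver simply continues.

Each step costs $O(1)$ instructions. It is executed as a continuation either of the previous step of its process or of the send that it receives. Every path in the tree of forks therefore has length $O(\log m+D)$. The matching joins change this by a constant factor. ∎

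**Proof of Lemma 2.2.** By the Euler tour technique [16], it suffices to solve the following problem a constant number of times. We are given disjoint directed cycles on $m$ weighted items with distinct keys. Each item must learn the item of smallest key on its cycle and the total weight from that item to itself. Root candidates receive the smallest keys.

The *summary* of a string of items consists of its smallest key, its total weight, and its weight from the last occurrence of that key onward. Summaries can be concatenated in constant time. It suffices to give each item the summary of a string that follows its cycle, goes around at least once, and ends at that item. We run one process per item. Messages carry the addresses of the channels to be used next.

*Shrinking.* Run $\lceil\log\log m\rceil$ stages. Each active item represents the string from just after its active predecessor up to itself. An item that is alone on its cycle already has its answer and stops shrinking.

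On every other cycle, apply two rounds of deterministic coin tossing [6] to the item indices. In one round, an item's new color is the highest bit position at which its color differs from its successor's, together with its own bit there. This yields a proper coloring with $O(\log\log m)$ colors.

The local minima of the coloring become *rulers*. Every cycle has a ruler, and no two rulers are adjacent. Between consecutive rulers the colors rise and then fall, so rulers are $O(\log\log m)$ apart. Each ruler sends a token in each direction, and the other items forward them. The tokens connect consecutive rulers, and the forward token accumulates their new summaries. Only rulers stay active.

Every cycle at least halves in each stage. Shrinking therefore takes $O(m)$ steps, with dependency chains of length $O((\log\log m)^2)$. At most $m/\log m$ items remain on cycles of length at least two.

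*Jumping.* These items allocate $O(\log m)$ channels each and perform $\lceil\log m\rceil$ rounds of pointer doubling [18, 5]. In each round, an item introduces its current predecessor and successor to each other and sends its summary forward. Both pointer maps remain permutations, so each item receives one message from each side. Afterward each summary covers its whole cycle. This takes $O(m)$ steps, with chains of length $O(\log m)$.

*Expanding.* Undo the stages in reverse order. Each ruler sends its answer forward. Each item removed in that stage appends its own string and passes the result on, up to the next ruler. The cost is that of shrinking. Lemma 2.1 now gives the claim. ∎

## B Region Tree Proofs

Whenever $\ell$ is fixed, we write $z=z_\ell$, $S=S_\ell$ and $Z=Z_\ell$.

### B.1 Structure

**Proof of Lemma 3.1.** (a) A connected set has at most one upper edge. Two lower edges of a region would lead to incomparable heavy vertices. Their lowest common ancestor would be a fork inside the region, contrary to (I1).

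(b) Suppose $Y$ contains $f$ forks and meets $r$ wide regions. These forks have at least $2f$ heavy children. At most $f$ of the children have a fork of $Y$ in their subtree, because distinct such children have distinct topmost forks of $Y$ there. The subtrees of the other children are disjoint. Each lies inside $Y$ or contains the outer endpoint of a boundary edge of $Y$. Hence $f\le b+|Y|/z$. Similarly, each of the $r$ wide regions lies inside $Y$ or contains a boundary edge of $Y$, so $r\le b+|Y|/z$.

Delete the forks and wide regions from $Y$. The top vertex of each remaining component is the top of $Y$, a child of a fork, or the lower neighbor of a wide region. So there are at most $1+3f+r$ components.

A component has no fork, so its vertices of $S$ lie on one descending path. Consecutive ones are linked, so there are at most three by (I3). In total $|Y\cap S|\le f+3(1+3f+r)$, which gives the bound. ∎

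**Proof of Lemma 3.2.** A node of rank $j$ has at most $11Bz_j$ vertices, where $z_0=1$, and at most two boundary edges. It thus has $O(1)$ pivots, directly if $j=0$ and by Lemma 3.1(b) otherwise. Each child is adjacent to a pivot, so there are $O(1)$ children. Ranks strictly decrease downward and are at most $\log_BN$ by (I1). There are at most $N$ nodes.

Trees with fewer than $z_j$ vertices miss $S_j$. Applying Lemma 3.1(b) to the others gives $|S_j|\le16N/z_j$. Nodes of equal rank are disjoint, so $k$ vertices lie in at most
$$\sum_{j\ge0}\min(k,16N/B^j)=O(k\log(1+N/k))$$
nodes. ∎

### B.2 Zones

**Proof of Lemma 4.2.**

*(Z1).* A vertex that is adjacent to $Z$ and is not a wall belongs to $Z$. Every wall is a fork or a neighbor of a region, so it lies in $S$.

*(Z2).* A pocket $Y\subseteq Q$ has at most four boundary edges in $F$. Lemma 3.1(b) gives $|Y\cap S|\le68$, so no vertex of $Y$ is far. If $v\in Y$ were firm, none of the three components of $Q-v$ would fit inside $Y$. Then $Y$ would have three edges to the rest of $Q$. So $Y$ contains no wall. Since it is connected and contains a gate, $Y\subseteq Z$.

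*(Z3).* Let $v\in Q$ lie in no pocket. Call an edge at $v$ *outward* if it is a boundary edge of $Q$ or leads into a component of $Q-v$ containing a gate. There are one or two outward edges. In both forests the parent edge is outward, because roots lie in $X$. Everything beyond a non-outward edge lies inside $Q$ and is unchanged.

At least $z$ vertices of $Q$ lie beyond each outward edge, since otherwise those vertices together with $v$ would form a pocket. If $v$ has one outward edge, its subtree is the same in both forests. If it has two, then in both forests it has a heavy child across an outward edge. In that case $v$ is heavy, and it is a fork exactly when it has a third edge with at least $z$ vertices beyond it. With (Z2), this proves (Z3).

The same argument shows that a fork lying in no pocket is firm. In particular, **every far fork is firm**.

*(Z4).* The vertices of the path within 68 hops of its starting gate form a prefix, with at most 68 vertices of $S$. Those within 68 hops of the other gate form a subpath, with at most 136 vertices of $S$. The far vertices therefore form at most two subpaths.

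Consider one of these. It has no fork, since a far fork is a wall. Suppose two consecutive vertices of $S$ on it were separated by a wide region. By Lemma 3.1(a) they would be its only neighbors. The region misses $X$, since otherwise it would contain a gate and they would not be far. It would thus be a barrier, and they would be walls.

So the vertices of $S$ on the subpath form a run, and there are at most three. The total is at most $68+136+6=210$.

*(Z5).* Contract each component of $Q-S$. The resulting tree has maximum degree three. Hence there is an absolute constant $c$, independent of $B$, with the following property:

> (∗) The vertices of $Q$ with $\operatorname{hop}_\ell\le212$ are covered by at most $c$ vertices of $S$ and $\ell$-regions.

Fix $B$ to be a power of two with $B\ge11c$. Let $W$ be a component of $Z\cap Q$. It contains a gate. By (Z4), (∗) and (I2), $|W|\le11cz\le z_{\ell+1}$.

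Every edge from $W$ to $Q\setminus W$ ends at a wall $y$. Some component of $Q-y$ other than the one containing $W$ has at least $z$ vertices. This is clear if $y$ is firm. Otherwise $y$ is a neighbor of a barrier. That barrier lies in $Q$ and misses $Z$, as it misses $X$ and all its neighbors are walls.

If there were three such edges, the median of their three walls would be a firm vertex in $W$, which is impossible. So $W$ is a pocket at level $\ell+1$, and $W\subseteq Z_{\ell+1}$ by (Z2). ∎

**Proof of Lemma 4.3.** A pivot of $R$ is in $U$ exactly when it is in $Z_{\rho(R)+1}$. By (Z1), this is equivalent to $R\subseteq Z_{\rho(R)+1}$. If that holds, (Z5) and (Z1) give the same condition for the parent of $R$.

A piece $P$ fails the condition. By (Z1), it has no vertex or neighbor in $Z_{\rho(P)+1}$. If it has one in $Z_\ell$, then (Z5) gives $\rho(P)+1\le\ell-1$. Hence $|P|\le11z_{\ell-1}\le z_\ell$. ∎

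### B.3 Update Correctness

**Proof of Lemma 4.4.** Let $S'_\ell=\{v:\lambda'(v)\ge\ell\}$. We first check that
$$S'_\ell=(S_\ell\setminus Z_\ell)\cup(M_\ell\cap Z_\ell).\tag{2}$$
Suppose $\ell<d(v)$. If $v\in U$, both its old and its new level are at least $\ell$. If $v\notin U$, its level is unchanged. Now suppose $\ell\ge d(v)$. If $v\in U$, equation (1) gives $\lambda'(v)\ge\ell$ exactly when $v\in M_\ell$. If $v\notin U$, then $\lambda'(v)<\ell$ and $v\notin M_\ell$. This proves (2).

Edges at vertices outside $Z_\ell$ are unchanged. By (Z1) and (2), every old $\ell$-region outside $Z_\ell$ is a new $\ell$-region, with no neighbor in $Z_\ell$. All other new $\ell$-regions lie inside $Z_\ell$. By Lemma 4.3, each piece $P$ is therefore still a $(\rho(P)+1)$-region. Its levels are unchanged, which proves the second claim of the lemma.

Now fix $\ell$, and write $S'=S'_\ell$. Ancestry and forks refer to $F'$ from here on. A piece does not contain the root, so it has at most one lower edge. The neighbor across that edge is in $U$.

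*(I1).* Outside $Z$, the claim follows from (Z3). All vertices of $M_\ell$ are heavy, so it remains to show that every fork $v\in Z$ lies in $U$. Otherwise $v$ lies in a piece $P$, and $|P|\le z$ by Lemma 4.3. As $P$ has at most one lower edge, the subtree of one heavy child of $v$ lies inside $P-v$. This is impossible.

*A bound on steps.* We claim that
$$\sigma(v)-\tau(v)\le3z\qquad\text{for every non-fork }v\in Z.\tag{3}$$
If $v\notin U$, its piece has at most $z$ vertices and at most one lower neighbor, so $\sigma(v)\le z+\tau(v)$.

If $v\in U$, all children except a largest one are non-heavy. Together with $v$, their subtrees have at most $2z$ vertices. The largest child lies in $U$ or in a piece adjacent to $v$. By Lemma 4.3, its size is at most $z+\tau(v)$. This proves (3).

*(I2).* Only a new region $R\subseteq Z$ needs checking. It contains no fork and no critical vertex. Let $u_0$ be its top vertex. Let $u_{i+1}\in U$ be a proper descendant of $u_i$ with $\sigma(u_{i+1})=\tau(u_i)$. If there is none, use a dummy vertex of size zero. Let $u_t$ be the first of these vertices outside $R$.

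By (3), $\sigma(u_0)-\sigma(u_1)\le3z$. None of $u_1,\dots,u_{t-1}$ is critical, so $(\sigma(u_t),\sigma(u_1)]$ contains no multiple of $8z$. The region $R$ misses the subtree of $u_t$. Hence
$$|R|\le\sigma(u_0)-\sigma(u_t)\le11z.$$

*(I3).* We prove two claims.

**Claim 1.** *No two non-forks of $S'\cap Z$ are linked.*

Suppose $u$ and $w$ are. Both are critical. Since (I1) holds in $F'$, Lemma 3.1(a) lets us assume that $u$ is an ancestor of $w$. Let $u'$ be the child of $u$ toward $w$. The region between $u$ and $w$ has $\sigma(u')-\sigma(w)$ vertices, and this number is zero if they are adjacent.

The intervals $(\tau(w),\sigma(w)]$ and $(\tau(u),\sigma(u)]$ are disjoint, and both contain multiples of $8z$. With (3), this gives
$$\sigma(u)>\tau(w)+8z\ge\sigma(w)+5z.$$
As $u'$ is the only heavy child of $u$, we have $\sigma(u')\ge\sigma(u)-2z$. The region between $u$ and $w$ thus has more than $3z$ vertices, a contradiction.

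**Claim 2.** *If an interior vertex $y$ of a new run lies outside $Z$, then the paths to its two neighbors in the run miss $Z$.*

Suppose one of these paths meets $Z$. It is a single edge or crosses a single new region. A new region outside $Z$ has no neighbor in $Z$, so $y$ must be adjacent to $Z$. Thus $y$ is a wall. It is not firm, because it is not a fork. It is therefore a neighbor of a barrier, which is still a wide region in $F'$.

The barrier and the two links leave $y$ by three different edges. At least two of these edges lead to children. The subtree of each such child contains the barrier or a heavy vertex. So $y$ is a fork, a contradiction.

Finally, suppose $y_1,y_2,y_3,y_4$ is a new run. By Claim 1 and symmetry, we may assume $y_2\notin Z$. Claim 2, applied to $y_2$ and then to $y_3$, shows that the run and the paths between its vertices miss $Z$. By (2) and (Z3), it was a run in $F$. This contradicts (I3) for $F$. ∎

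### B.4 Update Cost Bounds

**Proof of Theorem 4.1.** Lemma 4.4 gives correctness. Let $m=k\log(1+N/k)$. We implement each step of Algorithm 1 in $O(m)$ work and $O(\log N)$ depth.

*Step 1.* Expose $X_0$, read the roots from the top nodes, and expose them too. A piece has at most one lower edge, so the lowest common ancestor of two exposed vertices is an opened pivot. Root the skeleton at the stored roots and count the vertices of $X_0$ in each subtree, using Lemma 2.2. These counts identify $X$. The opened nodes are now exactly the nodes that meet $X$.

*Step 2: opening.* Let $L_Q$ be the least $\ell\ge1$ with $z_\ell\ge|Q|$. The thread for $Q$ copies its part of the skeleton. In this copy it opens every node $R$ that contains a vertex with $\operatorname{hop}_{\rho(R)+1}\le212$. This condition is inherited by parents, because hop counts do not increase with $\ell$.

To do so, it runs a depth-first search from each gate, carrying the 213 largest levels on the current path. It opens a piece $P$, and continues into it, if at most 212 of those levels exceed $\rho(P)$. A piece left closed is preceded by 213 vertices of higher level. The vertices hidden in it therefore cannot affect the carried list.

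For each rank $j$, only $O(1)$ opened nodes meet $Q$. This follows from (∗), since a node meeting both $Q$ and $X$ contains a gate of $Q$. Also, $|Q\cap S_{L_Q}|=O(1)$ by Lemma 3.1(b). So $Q$ contains $O(L_Q)$ opened pivots, and the searches take $O(L_Q)$ time. By (Z4), these pivots include $U\cap Q$.

*Step 2: finding walls.* For $\ell\le L_Q$, let $\Lambda_\ell$ be the set of vertices of $S_\ell\cap Q$ with $\operatorname{hop}_\ell\le212$. It has constant size, and all its vertices are opened. Repeating the two searches lists every $\Lambda_\ell$, with its hop counts, in $O(L_Q)$ total time.

One more traversal computes depth-first numbers and the number of vertices of $Q$ beyond each skeleton edge. We can then tell in constant time which edge of one skeleton vertex leads toward another. This gives the components of $Q-\Lambda_\ell$, their sizes and their neighbors in constant time.

Consider $y\in\Lambda_\ell$ with $\operatorname{hop}_\ell(y)\le211$. The components of $Q-\Lambda_\ell$ adjacent to $y$ contain no vertex of $S_\ell$. Those without a gate are whole regions, and those with a gate cannot belong to a barrier. We can therefore decide in constant time whether $y$ is a wall.

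By (Z4), the first wall on any path from a gate has hop count at most 211. Hence we can test whether an opened vertex lies in $Z_\ell$ in constant time.

*Step 2: computing $d$.* For each opened $v$, start at $\ell=\min(\lambda(v)+1,L_Q)$ and decrease $\ell$ while $v\in Z_\ell$. The first test decides whether $v\in U$, and the last successful test gives $d(v)$. A successful test with $\ell\le\lambda(v)$ has $v\in\Lambda_\ell$, so there are $O(L_Q)$ tests in total.

There are $O(k)$ disjoint segments. By concavity of the logarithm, $\sum_QL_Q=O(m)$. Step 2 thus meets both bounds, and $|U|=O(m)$.

*Steps 3 and 4.* Gather $U$ with a prefix sum and build its skeleton, discarding the private copies. All changed edges have both endpoints in $U$. Apply Lemma 2.2, weighting each piece by its number of vertices, to obtain the new roots and $\sigma$.

The value $\tau(u)$ is read from the children of $u$ and from the lower neighbors of its child pieces. The largest $\ell$ for which $u$ is critical is determined by the highest bit in which $\sigma(u)$ and $\tau(u)$ differ. The largest $\ell$ for which $u$ is a fork is determined by the size of its second largest child. So (1) takes constant time per vertex.

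*Step 5.* Order $U$ by new level, breaking ties by index. Let $K(u)$ be the component containing $u$ in the subforest formed by the pieces and the vertices of $U$ up to and including $u$.

A piece has smaller rank than the new levels of its neighbors. So $K(u)$ lies inside the new node $R$ of which $u$ is a pivot. Its neighbors are pivots or neighbors of $R$, and hence it has $O(1)$ boundary edges. It equals $R$ exactly when all its neighbors have level greater than $\lambda'(u)$.

Run one process for each piece and each vertex of $U$. Every piece, and every completed set $K(u)$, sends its description along the boundary edge to its earliest neighbor. A vertex $u$ waits on each edge that leads to a piece or to an earlier vertex of $U$. Exactly one message arrives on such an edge, namely the description of the component of $K(u)-u$ beyond it.

The vertex $u$ then forms $K(u)$. Its description lists its boundary edges, its vertices of level $\lambda'(u)$, and the finished nodes between them, and has constant size. If $K(u)$ is a region, $u$ creates the node, computes its augmented values, and sets the pointers from its pivots and children. A top node also records its root.

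Each process takes $O(1)$ steps. Along a chain of messages, levels never decrease. Consecutive vertices of equal level are pivots of the same node, so each level occurs $O(1)$ times. Chains therefore have length $O(\log N)$, and Lemma 2.1 applies. Finally, we free the replaced nodes and clear all marks within the same bounds. ∎

## C Lower Bound Proof

**Proof of Theorem 6.1.** If $n/k$ is bounded, the $\Omega(k)$ cost of answering a batch suffices. Assume that $n/k$ is large. We count memory probes under a fixed schedule. By averaging, we may fix the random bits of the data structure.

**The Instance.** Let $r=k\lceil\sqrt n/k\rceil$, and let $L$ be the largest power of two with $(L+1)r\le n$. Then $\log r=\Theta(\log n)$ and $\log L=\Theta(\log(n/k))$.

Arrange vertices in columns $0,\dots,L$ of height $r$. Join columns $j$ and $j+1$ by a perfect matching $\pi_j$, initially the identity. In round $t=0,\dots,L-1$, let $j$ be the reversal of the $\log L$ bits of $t$, and do the following.

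1. Replace $\pi_j$ by a uniformly random permutation.
2. Let $P_t=\pi_j\circ\dots\circ\pi_0$. For every row $i$, ask whether row $i$ of column $0$ is connected to row $P_t(i)$ of column $j+1$.

Including the setup, there are $4Lr/k$ batches of size $k$. Let $T$ be the total number of probes in the rounds. We show that $\mathbb E[T]=\Omega(rL\log L)$, which proves the theorem.

**Information Transfer.** Consider an aligned block of $2a$ rounds, where $a$ is a power of two, with first half $A$ and second half $A'$. Condition on all permutations drawn outside $A$.

By bit reversal, the indices updated in $A$ and in $A'$ alternate in sorted order, starting with $A$. Take the products $P_t$ for $t\in A'$ in this order. Each contains exactly one permutation from $A$ that the earlier ones do not. They therefore determine all $a$ permutations drawn in $A$, which have entropy $a\log r!$.

Let $W$ and $W'$ be the sets of cells probed in $A$ and in $A'$, and let $I=W\cap W'$. We encode these permutations by a message with two parts.

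- The addresses of $I$ and their contents at the end of $A$.
- A set $\Sigma$ of addresses that contains $W'\setminus W$ and misses $W\setminus W'$.

To specify $\Sigma$, send the index of the first suitable set in a public sequence of uniformly random sets. The expected index is at most $2^{|W|+|W'|}$, so this takes $O(1+|W|+|W'|)$ bits in expectation.

The decoder knows the memory before $A$ and all updates in $A'$. It simulates $A'$ round by round. For the queries of round $t$ it tries every candidate for $P_t$, undoing the effects of rejected candidates. When it probes a cell for the first time in $A'$, it acts as follows.

- If the cell is in $I$, it uses the transmitted contents.
- Otherwise, if the cell is in $\Sigma$, it uses the contents from before $A$. These are correct, because the cell is not in $W$.
- Otherwise it rejects the candidate.

It also rejects a candidate if any query is answered negatively. The true $P_t$ is never rejected. Any candidate that is not rejected was simulated faithfully and had all its queries answered positively, so it equals $P_t$. The message thus determines the permutations, and
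$$a\log r!\;\le\;O\big(1+\mathbb E[\,|I|\log n+|W|+|W'|\,]\big).$$

**Summing over Blocks.** Charge a cell of $I$ to its first probe in $A'$. The preceding probe of that cell lies in $A$, and these two probes determine the block. So $\sum|I|\le T$ over all blocks. Also $\sum(|W|+|W'|)\le T\log L$ and $\sum a=\tfrac12L\log L$. Therefore
$$\tfrac12L\log L\cdot\log r!\;\le\;O\big(L+\mathbb E[T]\log n\big).$$
Since $\log r!=\Omega(r\log n)$, we obtain $\mathbb E[T]=\Omega(rL\log L)$. ∎
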